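\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\wh}{\widehat}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}

\title{Threshold Ramsey multiplicity for paths and cycles\\ in any number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $q$-color Ramsey number $r_q(H)$ is the least $n$ for which no $q$-coloring of the edges of $K_n$ avoids a monochromatic copy of $H$. Conlon, Fox, Sudakov and Wei showed that if $H$ is a path or a cycle on $k$ vertices, then two-colorings of $K_{r_2(H)}$ always contain at least $(ck)^k$ monochromatic copies of $H$. We prove that the same is true for any number of colors $q$, with $c$ depending only on $q$. Apart from the value of $c$, this cannot be improved. The proof does not require the value of $r_q(H)$, which in general is not known even asymptotically.
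\end{abstract}

\section{Introduction}

Given a graph $H$, the \emph{Ramsey number} $r_q(H)$ is the least $n$ for which no $q$-coloring of the edges of $K_n$ avoids a monochromatic copy of $H$. Write $P_k$ and $C_k$ for the path and the cycle on $k$ vertices. Their two-color Ramsey numbers were found by Gerencs\'er and Gy\'arf\'as~\cite{GG}, Faudree and Schelp~\cite{FS} and Rosta~\cite{Ro}. For large $k$, the three-color Ramsey numbers of paths~\cite{GRSS} and even cycles~\cite{BS} are also known, and Jenssen and Skokan~\cite{JS} proved that $r_q(C_k)=2^{q-1}(k-1)+1$ for large odd $k$. For paths and even cycles with general $q$, the Ramsey number is linear in $k$ (see Knierim and Su~\cite{KS}), but the leading coefficient is unknown.

Once a monochromatic copy of $H$ is unavoidable, it is natural to ask how many there must be.

\begin{definition}[Threshold Ramsey multiplicity]
We write $m_q(H)$ for the least number of monochromatic copies of $H$ in a $q$-coloring of the edges of $K_{r_q(H)}$.
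\end{definition}

Harary and Prins~\cite{HP} asked for $m_2(P_k)$ and $m_2(C_k)$. Following work on odd cycles by Rosta and Sur\'anyi~\cite{RS} and K\'arolyi and Rosta~\cite{KR}, Conlon, Fox, Sudakov and Wei~\cite{CFSW1,CFSW2} proved that both are at least $(ck)^k$ and conjectured their exact values. Huang, Lu, Yang and Chen~\cite{HLYC} have since confirmed that $m_2(C_k)=(k-1)!/2$ for large odd $k$. Huang, Yang and Chen~\cite{HYC} disproved the conjectures for paths and even cycles, lowering the upper bounds by constant or polynomial factors.

The lower bounds in~\cite{CFSW1,CFSW2,HLYC} rest on the value of the Ramsey number and on a description of the nearly extremal colorings. Indeed, it is remarked in~\cite{CFSW1} that knowing the Ramsey number appears to be a prerequisite for any substantial bound on the threshold multiplicity. We show that for paths and cycles it is not, and extend the theorem of Conlon, Fox, Sudakov and Wei to every number of colors.

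\begin{theorem}\label{thm:main}
For every $q\ge2$ there is $c=c(q)>0$ such that $m_q(P_k)\ge(ck)^k$ and $m_q(C_k)\ge(ck)^k$ for all $k\ge3$.
\end{theorem}

Since the Ramsey numbers are $O_q(k)$, this is tight up to the value of $c$. Averaging over subsets of size $r_q(H)$ extends it to all $n$: for $H\in\{P_k,C_k\}$, the least number of monochromatic copies of $H$ in a $q$-coloring of $K_n$ is zero for $n<r_q(H)$ and lies between $(c'n)^k$ and $n^k$ for every $n\ge r_q(H)$, where $c'=c'(q)>0$.

Our proof uses compactness and gives no explicit value for $c$. In particular, it does not improve the constant for $q=2$. With three colors, the count can be exponentially smaller than the roughly $k!$ copies in the two-color constructions of~\cite{CFSW1,HYC}. To see this, take four sets $V_1,\dots,V_4$ of size $\lceil k/2\rceil$. Color $V_1V_2$ and $V_3V_4$ red, $V_1V_3$ and $V_2V_4$ blue, and $V_1V_4$ and $V_2V_3$ green. Color the insides of $V_1$ and $V_3$ red, of $V_2$ blue and of $V_4$ green. Each monochromatic component consists of two of the sets, at least one of which is independent in that color. It therefore contains $O(k^2)\lceil k/2\rceil!^2$ copies of $P_k$. As $r_3(P_k)\le2k-1$ for large $k$~\cite{GRSS}, we get $m_3(P_k)\le k^{O(1)}2^{-k}k!$. We do not know whether the loss continues to grow with $q$.

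\begin{question}
Is there an absolute constant $c>0$ such that $m_q(P_k)\ge(ck)^k$ whenever $k$ is large in terms of $q$?
\end{question}

In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} from a reduction lemma, which is proved in Section~\ref{sec:lemma}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $q$ and one of three families $(H_k)$: the paths, the even cycles or the odd cycles. The letter $k$ only takes values for which $H_k$ is defined. Put
\[
r(k)=r_q(H_k),\qquad \alpha=\limsup_{k\to\infty}r(k)/k\in[1,\infty).
\]
A \emph{coloring} is a $q$-coloring of the edges of a complete graph. We count labeled copies, that is, sequences of $k$ distinct vertices forming a copy of $H_k$ in that order. Let $N_k(\chi)$ be the number of monochromatic labeled copies in a coloring $\chi$.

\subsection{Proof outline}

We compare a coloring $\chi$ at the threshold for $H_k$ with a coloring $\chi'$ at the threshold for $H_{k'}$, where $k'\le k/2$, and use induction.

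To construct $\chi'$, we pass to a graph limit. As in \L uczak's connected matching method~\cite{Lu}, the relevant parameter of a monochromatic component is the size of its largest fractional matching. In a \emph{solid} component, such a matching can be spread out evenly, which yields many long paths. The other components are \emph{fragile}; an example is the half graph, which has only one perfect matching. We build a finite template whose components have no larger matchings than those of the limit, and in which the fragile components have strictly smaller ones.

The coloring $\chi'$ is a blow-up of this template, except at a set $Z$ of $o(k)$ exceptional vertices, where the colors of $\chi$ are kept. We show that each monochromatic copy in $\chi'$ gives many copies in $\chi$ passing through $Z$ in the same way. We never analyze the coloring at $Z$, since the induction accounts for it.

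It remains to check that $\chi'$ lies exactly at its own threshold. This follows by making the same comparison for colorings with no monochromatic copy.

\subsection{The reduction lemma}

Let $p$ be a positive even integer with $\alpha p\in\mathbb Z$, and let $c>0$. A pair $(\chi,k)$, where $\chi$ is a coloring of $K_n$, is \emph{$(p,c)$-reducible} if for every $k'\equiv k\pmod p$ with $k/8\le k'\le k/2$, there is a coloring $\chi'$ on $n-\alpha(k-k')$ vertices such that
\begin{equation}\label{eq:red}
N_k(\chi)\ge c^k\,k^{k-k'}\,N_{k'}(\chi').
\end{equation}
This property survives if $p$ is replaced by a multiple or $c$ is decreased.

\begin{lemma}\label{lem:main}
\begin{enumerate}[(i)]
\item The number $\alpha$ is rational and $r(k)\ge\alpha k-O(1)$.
\item Let $\chi_j$ be a coloring of $K_{n_j}$ for each $j$, and suppose that $k_j\to\infty$ and $n_j/k_j\to\alpha$. Then there are $p$ and $c$ such that $(\chi_j,k_j)$ is $(p,c)$-reducible for infinitely many $j$.
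\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:main}}

By (i), $r(k)/k\to\alpha$. We first claim that there are $p$, $c<1$ and $k_0\ge4p$ such that $(\chi,k)$ is $(p,c)$-reducible whenever $k\ge k_0$ and $\chi$ has $r(k)-1$ or $r(k)$ vertices. Otherwise, for each large $j$ we could choose such a pair with $k\ge j$ which is not $(j!,1/j)$-reducible, contradicting (ii).

Let $E(k)=r(k)-\alpha k$. Apply \eqref{eq:red} to a coloring on $r(k)-1$ vertices with $N_k(\chi)=0$. Then $N_{k'}(\chi')=0$, so $r(k')-1\ge r(k)-1-\alpha(k-k')$. Thus
\[
E(k')\ge E(k)\qquad\text{whenever }k\ge k_0,\quad k'\equiv k\ (\mathrm{mod}\ p),\quad k/8\le k'\le k/2.
\]
The same inequality holds for all congruent $k'\ge k_0$ and $k\ge2k'$. Indeed, if $k>8k'$, we pass to a congruent value in $[k/4,k/2]$ and repeat. Hence, on each residue class modulo $p$, every value $E(k')$ with $k'\ge k_0$ is at least the limit superior of $E$. As $E$ is bounded below, it converges on each class. Its values on a class differ by integers, so it is eventually constant there.

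Let $M(k)$ be the minimum of $N_k(\chi)$ over colorings on $r(k)$ vertices. If $k$ is at least some $k_1$, choose $k'\equiv k\pmod p$ in $[k/8,k/2]$. Then $E(k')=E(k)$, that is, $r(k)-\alpha(k-k')=r(k')$. Now \eqref{eq:red} gives
\[
M(k)\ge c^kk^{k-k'}M(k').
\]
Put $c_0=\min\{1/k_1,(c/8)^2\}$. For $k<k_1$ we have $M(k)\ge1\ge(c_0k)^k$. For $k\ge k_1$, induction gives
\[
M(k)\ge c^kk^{k-k'}(c_0k/8)^{k'}\ge(c/8)^kc_0^{k/2}k^k\ge(c_0k)^k.
\]
Each copy of $H_k$ has at most $2k$ labelings, so the theorem follows.\qed

\section{Proof of Lemma~\ref{lem:main}}\label{sec:lemma}

\subsection{Preparation}

The first lemma combines Hoffman's error bound for linear inequalities~\cite{Ho} with the proximity theorem of Cook, Gerards, Schrijver and Tardos~\cite{CGST}, applied with zero objective function.

\begin{lemma}\label{lem:ip}
For every rational matrix $M$ there is $C$ with the following property. Suppose that $Mx\le b$ has an integer solution and that a real vector $v$ violates each inequality by at most $\Delta\ge0$. Then there is an integer solution within distance $C(1+\Delta)$ of $v$.
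\end{lemma}

A digraph on $N$ vertices is a \emph{robust $(\nu,\sigma)$-outexpander} if, for each set $S$ with $\sigma N<|S|<(1-\sigma)N$, at least $|S|+\nu N$ vertices have at least $\nu N$ in-neighbors in $S$.

\begin{lemma}[K\"uhn, Osthus and Treglown~\cite{KOT}]\label{lem:kot}
For each $\delta>0$ there is $\sigma_0>0$ such that if $0<\nu\le\sigma\le\sigma_0$ and $N$ is sufficiently large, then every robust $(\nu,\sigma)$-outexpander on $N$ vertices with all in- and out-degrees at least $\delta N$ has a Hamilton cycle.
\end{lemma}

We need a counting version for bipartite graphs. A bipartite graph with parts $A,B$ of size $m$ is a \emph{$(\delta,\sigma,\nu)$-expander} if its minimum degree is at least $\delta m$ and $e(X,Y)\ge\nu m^2$ for all $X\subset A$ and $Y\subset B$ with $|X|,|Y|\ge\sigma m$ and $|X|+|Y|\ge(1-\nu)m$. The following proof uses the scheme of Ferber, Krivelevich and Sudakov~\cite{FKS}.

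\begin{lemma}\label{lem:ham}
For each $\delta>0$ there is $\sigma>0$ such that for each $\nu\in(0,\sigma)$ there is $c>0$ with the following property. If $m$ is large and $G$ is a $(\delta,\sigma,\nu)$-expander, then any $v\in A$ and $v'\in B$ are joined by at least $(cm)^{2m}$ Hamilton paths.
\end{lemma}

\begin{proof}
Take $\sigma<\delta/10$ small enough for Lemma~\ref{lem:kot} to apply with $\delta/3$ and $3\sigma$. Let $C$ be large in terms of $\nu$, and put $s=\lceil Cm/\log m\rceil$ and $m_0=\lceil100s/\nu\rceil$. Choose random $m_0$-sets $A_0\subset A\setminus\{v\}$ and $B_0\subset B\setminus\{v'\}$. With high probability, every vertex has at least $\delta m_0/2$ neighbors in $A_0\cup B_0$.

Also with high probability, $G[A_0,B_0]$ is a $(\delta/2,2\sigma,\nu/2)$-expander. Indeed, by the weak regularity lemma~\cite{FK}, the adjacency matrix of $G$ is within $\nu/10$, in normalized cut norm, of a matrix which is constant on the pairs of a bounded partition. By the sampling lemma (see~\cite{AVKK} or~\cite[Chapter~10]{Lo}), this distance grows by $o(1)$ on restriction to $A_0\times B_0$. We may therefore compare subsets of $A_0$ and $B_0$ with subsets of $A$ and $B$ that meet the partition in the same proportions. The normalized edge counts differ by at most $\nu/5+o(1)$. Fix $A_0,B_0$ with both properties.

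Let $G'=G-A_0-B_0-\{v,v'\}$, with parts of size $m'=m-m_0-1$, and let $d=\lfloor\nu m\rfloor$. All sets $X,Y$ in the two parts of $G'$ satisfy $e(X,Y)\ge d(|X|+|Y|-m')$. To check this, assume that $|X|+|Y|>m'$. If $|X|,|Y|\ge\sigma m$, use expansion. If, say, $|X|<\sigma m$, then each vertex of $X$ has at least $(\delta-2\sigma)m\ge d$ neighbors in $Y$. By max-flow min-cut, $G'$ has a spanning $d$-regular subgraph. The same argument gives a perfect matching $M_0$ of $G[A_0,B_0]$.

By the van der Waerden permanent bound~\cite{Eg,Fa}, $G'$ has at least $(d/m')^{m'}m'!\ge(\nu/2)^mm'!$ perfect matchings. The sum of $x^{\#\text{cycles}}$ over permutations of $m'$ objects is $x(x+1)\cdots(x+m'-1)$. Taking $x=m'$ shows that at most $4^{m'}m'!/m'^{\,s}$ permutations have $s$ or more cycles. As $C$ is large, there are therefore at least $\frac12(\nu/2)^{2m}m'!^2$ ordered pairs of perfect matchings whose union has fewer than $s$ components. Delete one edge of the second matching from each component. This gives a cover of $G'$ by fewer than $s$ paths, each with one end in $A$ and one in $B$, and the cover determines the two matchings.

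Form a digraph whose vertices are these paths, the edges of $M_0$ and the pair $vv'$. Draw an arc when the $B$-end of one object is adjacent to the $A$-end of another. This digraph has $N\le(1+\nu/50)m_0$ vertices and all in- and out-degrees at least $\delta N/3$. It is a robust $(\nu/8,3\sigma)$-outexpander. Indeed, if $S$ violated the definition, then $S$ and the set of vertices with fewer than $\nu N/8$ in-neighbors in $S$, restricted to $M_0$, would contradict the expansion of $G[A_0,B_0]$.

Lemma~\ref{lem:kot} now gives a Hamilton path of $G$ from $v$ to $v'$ containing the cover. Each Hamilton path contains at most $4^m$ covers, and $m'!\ge e^{-O(m)}m^m$. The result follows.
\end{proof}

\subsection{Passing to the limit}

From now on we fix a sequence of colorings $\chi$ of $K_n$, together with integers $k\to\infty$ such that $n/k\to\alpha$, and suppress the index. We always assume that $k$ is large. All $o(\cdot)$ terms are uniform over the choices made within a given coloring. The letter $c$ denotes positive constants which may depend on the sequence.

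Let $\Omega=[0,\alpha]$, and represent the vertices by $n$ equal intervals of $\Omega$. We apply the Lov\'asz--Szegedy compactness theorem~\cite[Chapters~9 and~11]{Lo} to all colors at once. After passing to a subsequence and reordering the vertices, the indicator function of color $i$ converges in cut norm to a symmetric function $W_i:\Omega^2\to[0,1]$, where $\sum_iW_i=1$.

We work on $\Omega^*=\Omega\times[0,1]$, with $W_i$ ignoring the second coordinates, and identify $X\subset\Omega$ with $X\times[0,1]$. Subsets of $\Omega^*$ are measurable, $|X|$ denotes their measure and null sets are ignored. When the color $i$ is understood, we write
\[
e(X,Y)=\int_{X\times Y}W_i,\qquad d(u,Y)=\int_YW_i(u,v)\,dv.
\]

Give each vertex an independent uniformly random point of its interval times $[0,1]$. Let $\wh A$ be the set of vertices whose point lies in $A$. The following holds almost surely for the finitely many sets $A$ to which we apply it, all of which depend only on the $W_i$.

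\begin{itemize}
\item[(L)] Any sequence of sets $X\subset\wh A$ has a subsequence with a \emph{limit} $f$, where $0\le f\le1_A$, and $\wh A$ itself has limit $1_A$. If $X_1,\dots,X_\ell$ have limits $f_1,\dots,f_\ell$, then the number of paths $x_1\dots x_\ell$ of color $i$ with $x_s\in X_s$, divided by $k^\ell$, tends to
\[
\int\prod_{s\le\ell}f_s(u_s)\prod_{s<\ell}W_i(u_s,u_{s+1}).
\]
\end{itemize}

To see this, identify a vertex set with the indicator of its intervals. By Chernoff's inequality, $\wh A$ converges weakly to the function $\bar A$ giving the measure of the fibers of $A$. If $X$ has weak limit $\bar f\le\bar A$, take $f=1_A\bar f/\bar A$. Convergence in cut norm then gives the path counts.

A graphon is \emph{connected} if its ground set cannot be split into two non-null sets with $e=0$ between them. In each color, $\Omega$ splits into a set of isolated points and countably many connected \emph{components}~\cite{Ja}. We regard each component as carrying its color.

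A pair $(U,U')$ of non-null sets is \emph{connected} if the bipartite graphon between disjoint copies of $U$ and $U'$ is connected. For a component $K$, either $(K,K)$ is connected, or $K$ is bipartite and its two \emph{sides} form a connected pair.

\begin{definition}[Block]
A \emph{block} in a given color is a pair $(A,B)$ of disjoint sets with $|A|=|B|>0$ such that:
\begin{itemize}
\item the degrees $d(u,B)$ for $u\in A$ and $d(u,A)$ for $u\in B$ are bounded away from zero;
\item $e(X,Y)>0$ for all non-null $X\subset A$ and $Y\subset B$ with $|X|+|Y|\ge|A|$.
\end{itemize}
Its \emph{measure} is $|A|+|B|$.
\end{definition}

The two conditions imply that every block is connected.

\begin{lemma}\label{lem:transfer}
Fix a color and $\delta>0$.
\begin{enumerate}[(a)]
\item If $d(u,B)\ge2\delta$ for all $u\in A$, then all but $o(k)$ vertices of $\wh A$ have at least $\delta k$ neighbors in $\wh B$.
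\item Let $(U,U')$ be connected, and let $L$ be a sufficiently large even integer. Then any $X\subset\wh U$ and $Y\subset\wh{U'}$ of size at least $\delta k$ are joined by at least $ck^L$ paths with $L$ vertices that alternate between $\wh U$ and $\wh{U'}$ and avoid any given set of $o(k)$ vertices.
\item Let $(A,B)$ be a block. Suppose that $X\subset\wh A$ and $Y\subset\wh B$ both have size $m=|A|k+o(k)$, that each vertex of $X$ has at least $\delta k$ neighbors in $\wh B$, and that each vertex of $Y$ has at least $\delta k$ neighbors in $\wh A$. Then any $v\in X$ and $v'\in Y$ are joined by at least $c^kk^{2m}$ paths alternating between $X$ and $Y$ and covering $X\cup Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (L), applied to the set of exceptions.

For (b), consider the weakly compact set of pairs $(f,g)$ with $0\le f\le1_U$, $0\le g\le1_{U'}$ and $\int f,\int g\ge\delta$. Let $\Lambda_L(f,g)$ be the integral counting alternating $L$-vertex walks from $f$ to $g$. It is weakly continuous. By connectedness, each pair has $\Lambda_L>0$ for some even $L$. Since there are no isolated points, $\Lambda_L>0$ implies $\Lambda_{L+2}>0$. By compactness, $\min\Lambda_L>0$ for all large even $L$. Now apply (L). Only $o(k^L)$ paths meet the forbidden set.

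For (c), the graph between $X$ and $Y$ has minimum degree at least $\delta m/(2\alpha)$. Take the corresponding $\sigma$ from Lemma~\ref{lem:ham}. If no fixed $\nu>0$ made these graphs expanders, then (L) would give nonzero $f\le1_A$ and $g\le1_B$ with $\int f+\int g\ge|A|$ and $\iint W_i(u,v)f(u)g(v)=0$. Their supports would contradict the definition of a block. Hence Lemma~\ref{lem:ham} applies.
\end{proof}

\subsection{Solid and fragile components}

Let $K\subset\Omega$ be a component and $W$ the graphon of its color. The \emph{cost} of a pair $(X,Y)$ of subsets of $K$ is $|K\setminus X|+|K\setminus Y|$. Let $\tau(K)$ be the infimum of the costs of pairs with $e(X,Y)=0$. Call such a pair \emph{optimal} if its cost is $\tau(K)$. We will use the following fact.

\begin{itemize}
\item[($*$)] If $e(X_t,Y_t)\to0$ and the costs of the pairs $(X_t,Y_t)$ are at most $\tau(K)+o(1)$, then a subsequence converges in measure to an optimal pair.
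\end{itemize}

Indeed, let $f,g$ be weak limits of the indicators, and let $X,Y$ be their supports. Then $e(X,Y)=0$, so
\[
\tau(K)\le|K\setminus X|+|K\setminus Y|\le\int_K(2-f-g)\le\tau(K).
\]
Thus $f=1_X$ and $g=1_Y$, and weak convergence to an indicator is convergence in measure. In particular, optimal pairs exist and $\tau(K)>0$.

\begin{definition}[Solid and fragile]
The component $K$ is \emph{fragile} if it has an optimal pair $(X,Y)$ such that $\{u\in K\setminus X:d(u,Y)<\epsilon\}$ is non-null for every $\epsilon>0$. Otherwise $K$ is \emph{solid}.
\end{definition}

\begin{lemma}\label{lem:blocks}
Let $K$ be a component.
\begin{enumerate}[(a)]
\item For each $\epsilon>0$ there are $\xi>0$ and finitely many disjoint blocks in $K\times[0,1-\xi]$ of total measure at least $\tau(K)-\epsilon$.
\item If $K$ is solid, then $K\times[0,1]$ has a finite partition into sets $A_\beta,B_\beta,A'_\beta,B'_\beta$ with the following properties. The pairs $(A_\beta,B_\beta)$ are blocks of total measure $\tau(K)$. Each point of $A'_\beta$ has positive degree to $B_\beta$, and each point of $B'_\beta$ has positive degree to $A_\beta$.
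\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tau=\tau(K)$. A \emph{flow} is a symmetric function $x\ge0$ on $K^2$, bounded by a constant multiple of $W$, whose \emph{load} $y(u)=\int x(u,v)\,dv$ is at most $1$. Its \emph{value} is $\int y$.

\smallskip\noindent\emph{From flows to blocks.}
Suppose that all nonzero loads are at least some $\eta>0$. Let
\[
A=\{(u,s):s<y(u)/2\},\qquad B=\{(u,s):y(u)/2\le s<y(u)\}.
\]
On $A\times B$, the kernel $2x(u,v)/(y(u)y(v))$ has both marginals equal to $1$ and is at most $CW$ for some $C$. It therefore has finitely many components $(A_\beta,B_\beta)$, each with $|A_\beta|=|B_\beta|\ge1/C$ and all degrees at least $1/C$.

Suppose that $X\subset A_\beta$ and $Y\subset B_\beta$ are non-null, $e(X,Y)=0$ and $|X|+|Y|\ge|A_\beta|$. Then all the mass from $X$ goes to $B_\beta\setminus Y$. This set has measure at most $|X|$, so it receives no other mass, contradicting connectedness. Thus the $(A_\beta,B_\beta)$ are blocks, and their total measure is the value of the flow.

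\smallskip\noindent\emph{Finding flows.}
If $(X,Y)$ and $(X',Y')$ are optimal, then so are $(X\cap X',Y\cup Y')$ and $(X\cup X',Y\cap Y')$, since their costs sum to $2\tau$. Using ($*$), choose an optimal pair $(I,J)$ with $|I|$ minimal. Then $I\subset X$ for every optimal $(X,Y)$, and by symmetry $I\subset Y$. In particular, $I\subset J$. For integers $t\ge2$, put $b_t=1-1_I/t$ and
\[
\tau_t=\inf_{X,Y\subset K}\Big(\int_{K\setminus X}b_t+\int_{K\setminus Y}b_t+t\,e(X,Y)\Big).
\]
Then $\tau_t\le\tau$, and ($*$) shows that $\tau_t\to\tau$. There is a flow $x\le tW$ with $y\le b_t$ and value at least $\tau_t$. To obtain it, apply max-flow min-cut to step approximations of $W$ and $b_t$, take a weak limit and symmetrize.

For (a), take $t$ large and multiply this flow by $1-\xi$. Delete all points of load less than $\eta$, and repeat this countably many times. The value drops by at most $2\eta|K|$, and all remaining loads lie in $[\eta,1-\xi]$. For small $\xi$ and $\eta$, the resulting blocks are as required.

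\smallskip\noindent\emph{The solid case.}
Suppose that $\tau_t<\tau$ for all $t$, and choose pairs $(X_t,Y_t)$ witnessing this. By ($*$), a subsequence converges to an optimal pair $(X,Y)$. Put $X'=X_t\setminus X$ and $Y'=Y_t\setminus Y$. Since $b_t=1$ outside $X\cap Y$, we have
\[
\tau>\tau-|X'|-|Y'|+t\,e(X_t,Y_t).
\]
By symmetry, we may assume that $|X'|\ge|Y'|$ infinitely often. Then $e(X',Y_t)<2|X'|/t$. So a non-null set of points $u\notin X$ has $d(u,Y)\le2/t+|Y\setminus Y_t|$. This bound tends to zero, so $K$ is fragile.

Hence, if $K$ is solid, there is a flow $x\le tW$ of value $\tau$ with $y\le b_t$, for some $t$. Let $N=K\setminus J$ and $\phi=2-1_I-1_J$. Since $\phi(u)+\phi(v)\ge2$ wherever $W(u,v)>0$,
\[
\tau=\iint x\le\int y\phi\le\int\phi=\tau.
\]
Therefore $y=1$ outside $I$, and $x$ is supported on $(I\times N)\cup(N\times I)\cup(J\setminus I)^2$.

Let $S=\{u\in I:0<y(u)<\eta\}$, so that $|S|\to0$ as $\eta\to0$. Delete the flow at $S$, and rescale the remaining flow at each point of $N$ to restore its load to $1$. The scaling factors lie between $1$ and $1/(1-t|S|)$. For small $\eta$, the loads on $I$, which were at most $1-1/t$, stay at most $1$. The new flow has value $\tau$, and all its nonzero loads are at least $\eta$.

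The blocks of this flow cover everything outside $I$. Each uncovered point lies in $I$, so it has positive degree to $N$ and hence to some $A_\beta$ or $B_\beta$. Place it in $B'_\beta$ or $A'_\beta$ accordingly.
\end{proof}

For each solid component, fix a partition as in (b). We call its non-null sets \emph{parts}, and the sets $A_\beta,B_\beta$ \emph{cores}. The connected pair $(A_\beta\cup A'_\beta,\,B_\beta\cup B'_\beta)$ is a \emph{piece}, and its two sets are its \emph{halves}.

\subsection{The template}

For each component $K$, fix an optimal pair $(X,Y)$, chosen to witness fragility if $K$ is fragile. Put $\phi_K=2-1_X-1_Y$, so that $\int_K\phi_K=\tau(K)$. Divide $K$ into finitely many \emph{labels}, according to membership in $X$ and $Y$, the side if $K$ is bipartite, and the part if $K$ is solid.

We say that $K$ \emph{links} two non-null sets if they lie in labels $P,P'$ of $K$ with $e(P,P')>0$. In this case $\phi_K(P)+\phi_K(P')\ge2$. Recording the label of a point in every color (or that it is isolated in that color) divides $\Omega^*$ into countably many non-null \emph{cells}.

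The next lemma is a variant of the finite kernel theorem for intersecting families~\cite{CK}.

\begin{lemma}\label{lem:kernel}
There is a finite family $\cC$ of components such that any two cells, possibly equal, are linked by a member of $\cC$.
\end{lemma}

\begin{proof}
Enumerate the components. Suppose that for every $s$ there are cells $Q_s,Q'_s$ which are not linked by any of the first $s$ components. Pass to a subsequence so that, in each color, either the label of $Q_s$ is constant, or $Q_s$ is always isolated, or the index of its component tends to infinity. Do the same for $Q'_s$.

Take $s$ large and then $s'$ much larger. Some color has positive density between $Q_s$ and $Q'_{s'}$, so some component $K$ links them. As $s'$ is much larger than $s$, the label of $Q'_{s'}$ in this color is constant. So $K$ belongs to a fixed finite list, and as $s$ is large, it is among the first $s$ components. But $K$ also links $Q_s$ and $Q'_s$, a contradiction.
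\end{proof}

The labels of the members of $\cC$ generate a finite partition of $\Omega^*$, whose non-null sets we call \emph{atoms}.

\begin{lemma}\label{lem:template}
There is a finite list of \emph{classes} $D$, each a non-null subset of a cell, with weights $w_D>0$. Each unordered pair of classes, including each class paired with itself, is assigned to a component. Writing $\cC^+$ for $\cC$ together with all assigned components, the following hold.
\begin{itemize}
\item[(T1)] The weights of the classes in each atom add up to its measure. The classes are either \emph{main} or \emph{extra}. The main classes are disjoint and satisfy $w_D\le\frac43|D|$. The total weight of the extra classes is at most $\frac1{10}\min_D|D|$.
\item[(T2)] If a pair is assigned to $K$, then both classes lie in $K$, on opposite sides if $K$ is bipartite. If $K\in\cC$, then $K$ links them.
\item[(T3)] For each $K\in\cC^+$ there is a non-negative integer function $\psi_K$ on the classes in $K$, with $\psi_K(D)+\psi_K(D')\ge2$ for all pairs assigned to $K$. If $K$ is a solid member of $\cC$, then $\psi_K=\phi_K$ and $\sum_Dw_D\psi_K(D)=\tau(K)$. Otherwise $\sum_Dw_D\psi_K(D)<\tau(K)$.
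\end{itemize}
\end{lemma}

\begin{proof}
For the main classes, take finitely many cells which cover at least three quarters of every atom. Assign each pair of them to a member of $\cC$ that links it. Let $K_1,\dots,K_h$ be the fragile members of $\cC$. We add extra classes $D_1,\dots,D_h$ in turn. An extra class is treated as a new object even if it overlaps an earlier class.

Let $(X,Y)$ be the optimal pair of $K_s$, and let $i$ be its color. Some atom $a\subset K_s\setminus X$ contains non-null sets on which $d(u,Y)$ is arbitrarily small. Choose non-null sets $E_1,E_2,\ldots\subset a$, each inside a cell, such that on $E_t$ the degree $d(u,Y)$ is less than the measure of every earlier class and of each of $E_1,\dots,E_{t-1}$. If $D\subset Y$ is one of these earlier sets, then $W_i$ is not identically $1$ on $E_t\times D$. So a component of another color has positive density between $E_t$ and $D$.

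If $a\not\subset Y$, let $D_s=E_1$. If $a\subset Y$, then Ramsey's theorem gives three sets $E_t$ with pairwise positive density in a single color other than $i$. Let $D_s$ be one of them, and assign the pair $D_sD_s$ to the component of that color containing the three sets. This component is not bipartite. If it belongs to $\cC$, it links $D_s$ to itself, because the three sets lie in one atom.

In both cases, for each earlier class $D\subset Y$, assign $D_sD$ to a component of a color other than $i$ with positive density between them. Assign each remaining pair formed by $D_s$ and an earlier class, or by $D_s$ and itself, to a member of $\cC$ that links it. This gives (T2).

Put $w_{D_s}=3^{-s}\eta$, where $\eta$ is small. Share the remaining weight of each atom among its main classes in proportion to their measures. This gives (T1).

For solid $K\in\cC$, (T3) follows from (T1) and (T2). If $K\notin\cC$, then every pair assigned to $K$ contains an extra class. Take $\psi_K=2$ on extra classes and $\psi_K=0$ on main classes. For small $\eta$, the weighted sum is less than $\tau(K)$.

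Finally, let $K=K_s$. Let $\mathcal X$ consist of $D_s$ and the classes inside $X$. Let $\mathcal Y$ consist of the classes inside $Y$, other than $D_{s+1},\dots,D_h$. No pair assigned to $K_s$ joins $\mathcal X$ to $\mathcal Y$. So $\psi_K=2-1_{\mathcal X}-1_{\mathcal Y}$ satisfies the inequality on pairs, and
\[
\sum_Dw_D\psi_K(D)\le\tau(K)-w_{D_s}+\sum_{s'>s}w_{D_{s'}}<\tau(K).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}(i)}

We first fix some constants, which are also used in part (ii). Choose $\epsilon>0$ so that every $\cK\subset\cC^+$ with $\sum_{K\in\cK}\tau(K)>1$ also has $\sum_{K\in\cK}(\tau(K)-\epsilon)>1$. For each $K\in\cC^+$, take the blocks given by Lemma~\ref{lem:blocks}(a), with a common $\xi$, and call them \emph{spare blocks}. The set $K\times(1-\xi,1]$ is the \emph{reservoir} of $K$. Paired with itself, or split into its two sides if $K$ is bipartite, it is connected. From now on, we say that a vertex lies in $A\subset\Omega^*$ if it belongs to $\wh A$.

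Let $\delta>0$. In the following definitions, neighbors are taken in the color of $K$.
\begin{itemize}
\item A vertex in $K$ is \emph{good} for $K$ if it has at least $\delta k$ neighbors in the reservoir of $K$, on the side opposite to its own if $K$ is bipartite.
\item If $K$ is a solid member of $\cC$, a vertex in $K$ is \emph{anchored} for $K$ if it has at least $\delta k$ neighbors in the core of the opposite half of its piece.
\end{itemize}
By Lemma~\ref{lem:transfer}(a), we can choose $\delta$ so small that the following hold.
\begin{itemize}
\item[(G1)] In each class $D$, all but at most $|D|k/10$ vertices are good, and anchored where this is defined, for every member of $\cC^+$ containing $D$.
\item[(G2)] There is a set $Z$ of $o(k)$ vertices with the following property. Let $(A,B)$ be a spare block of $K\in\cC^+$, or a block of cores of a solid $K\in\cC$. Then each vertex of $\wh A\setminus Z$ or $\wh B\setminus Z$ is good for $K$ and has at least $\delta k$ neighbors in the other set of the block.
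\item[(G3)] If $U,V$ are halves of pieces of a solid member of $\cC$ and $e(U,V)>0$, then at least $\delta k$ vertices in $U$ have at least $\delta k$ neighbors in $V$.
\end{itemize}
Fix an even $L$ for which Lemma~\ref{lem:transfer}(b) applies to all these pieces and reservoirs. We call the paths it provides \emph{connectors}.

\begin{lemma}\label{lem:slack}
Let $\cK\subset\cC^+$ be a family of components of color $i$ with $\sum_{K\in\cK}\tau(K)>1$. Let $T$ be a sequence of $o(k)$ distinct vertices with $|T|\equiv k\pmod2$. Suppose that each pair of consecutive terms, taken cyclically if $H_k$ is a cycle, is either an edge of color $i$ or is designated a \emph{gap} of some $K\in\cK$. Suppose that the two vertices of a gap of $K$ are good for $K$, and on opposite sides if $K$ is bipartite, and that every $K\in\cK$ has a gap. Then $T$ is a subsequence of at least $c^kk^{k-|T|}$ monochromatic labeled copies of $H_k$.
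\end{lemma}

\begin{proof}
Let $g=o(k)$ be the number of gaps plus the number of spare blocks of members of $\cK$. The number $k-|T|-Lg$ is even, and these blocks have total measure greater than $1$. So we can write $k-|T|-Lg=\sum2\ell_\beta$, with one term for each spare block $(A_\beta,B_\beta)$, where $1\le\ell_\beta\le(1-c)|A_\beta|k$.

In each spare block, choose an alternating path with $2\ell_\beta$ vertices avoiding $Z$ and $T$. Initial segments of the paths in Lemma~\ref{lem:transfer}(c) give at least $c^kk^{2\ell_\beta}$ choices.

Insert all the paths belonging to $K$ into one gap of $K$. If $K$ is bipartite, orient them so that any two vertices still to be joined are on opposite sides. There are now $g$ pairs of good vertices to be joined. Join them one at a time by connectors in the reservoirs, running from the neighborhood of one vertex to the neighborhood of the other. Only $o(k)$ reservoir vertices are ever used, so each connector has at least $ck^L$ choices.

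The result is a copy of $H_k$, and different choices give different sequences. Multiplying the numbers of choices proves the lemma.
\end{proof}

To prove (i), apply the constructions above to a sequence of colorings with $n=r(k)-1$, $n/k\to\alpha$ and $N_k(\chi)=0$. Call a component \emph{exempt} if it is bipartite and our family is the odd cycles. Every non-exempt $K\in\cC^+$ has $\tau(K)\le1$. Otherwise, Lemma~\ref{lem:slack} with $\cK=\{K\}$, applied to three or four suitable vertices from a spare block, would give a monochromatic copy.

Consider the linear program
\[
\text{maximize }\sum_Dz_D\quad\text{subject to}\quad z\ge0,\quad\sum_{D\subset K}z_D\psi_K(D)\le1\ \text{ for all non-exempt }K\in\cC^+.
\]
By (T1) and (T3), the vector $w$ is feasible and has value $\alpha$.

Given any feasible $z$ and any $k$, replace each class $D$ by $\lfloor(k-2)z_D\rfloor$ vertices. Give each edge the color of the component assigned to its pair of classes. All edges of a monochromatic path or cycle are assigned to the same component $K$, since a class lies in at most one component of each color. If $K$ is exempt, they do not form an odd cycle, by (T2). Otherwise their number is at most the sum of $\psi_K$ over the vertices, which is at most $k-2$. So there is no monochromatic $H_k$, and
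\[
r(k)>(k-2)\sum_Dz_D-\#\{\text{classes}\}.
\]
It follows that the optimum of the program is exactly $\alpha$. The coefficients are integers, so $\alpha$ is rational. Taking $z=w$ gives $r(k)\ge\alpha k-O(1)$.\qed

\subsection{Proof of Lemma~\ref{lem:main}(ii)}

We now apply the same constructions to the sequence in (ii).

\paragraph{The coloring $\chi'$.}
Call a family $\cK\subset\cC$ of solid components of one color \emph{tight} if $\sum_{K\in\cK}\tau(K)=1$. Take a variable $s_a$ for each atom $a$, and write $s(A)=\sum_{a\subset A}s_a$. Consider the equations
\begin{align}
s(\Omega^*)&=\alpha h,\label{eq:s1}\\
s(A_\beta)&=s(B_\beta)&&\text{for each piece $\beta$ of a solid member of }\cC,\label{eq:s2}\\
\textstyle\sum_{\beta\text{ in }\cK}2s(A_\beta)&=h&&\text{for each tight family }\cK.\label{eq:s3}
\end{align}
They have the real solution $s_a=|a|h$ and, by (i), rational coefficients. So there is a positive even integer $p$ such that they have an integer solution whenever $p$ divides $h$. In particular, $\alpha p\in\mathbb Z$.

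Let $k'\equiv k\pmod p$ with $k/8\le k'\le k/2$, and put $h=k-k'$. By Lemma~\ref{lem:ip}, there is an integer solution with $s_a=|a|(k-k')+O(1)$. Then $|\wh a\setminus Z|-s_a=|a|k'+o(k)$. By (T1) and (G1), we can choose disjoint sets $V_D\subset\wh D\setminus Z$, for the extra classes first, such that
\begin{equation}\label{eq:sizes}
|V_D|=w_Dk'+o(k),\qquad\sum_{D\subset a}|V_D|=|\wh a\setminus Z|-s_a\quad\text{for each atom }a,
\end{equation}
and all vertices of $V_D$ are good, and anchored where defined, for every member of $\cC^+$ containing $D$.

Define $\chi'$ on $Z\cup\bigcup_DV_D$ as follows. Edges meeting $Z$ keep their colors from $\chi$. Every other edge receives the color of the component assigned to its pair of classes. By \eqref{eq:s1} and \eqref{eq:sizes}, $\chi'$ has exactly $n-\alpha(k-k')$ vertices.

\paragraph{Traces.}
Let $F$ be a labeled copy of $H_{k'}$ of color $i$ in $\chi'$. Mark its first and last vertices, its vertices in $Z$, and their neighbors on $F$. The marked vertices cut $F$ into edges meeting $Z$ and \emph{segments}, which avoid $Z$ and have only their two ends marked. Mark the second vertex of each segment of even length, so that all segments now have odd length.

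The \emph{trace} $T$ of $F$ is its sequence of marked vertices. We have $|T|=O(|Z|+1)=o(k)$ and $|T|\equiv k'\equiv k\pmod2$. We will prove:
\begin{equation}\label{eq:lift}
\text{$T$ is a subsequence of at least $c^kk^{k-|T|}$ monochromatic labeled copies of $H_k$ in $\chi$.}
\end{equation}
This suffices. A labeled copy has at most $2^k$ subsequences. A given trace comes from at most $2^kn^{k'-|T|}\le(4\alpha)^kk^{k'-|T|}$ copies in $\chi'$. Summing over all traces gives
\[
2^kN_k(\chi)\ge\sum_Tc^kk^{k-|T|}\ge\Big(\frac c{4\alpha}\Big)^kk^{k-k'}N_{k'}(\chi'),
\]
which is \eqref{eq:red}.

All edges of a segment are assigned to a single component. Let $\cK$ be the family of components that arise in this way, and let $\mathcal D_K$ be the set of classes met by the segments of $K$. The segments contain at least $k'-1-2|Z|$ edges. So (T3) gives
\[
k'-1-2|Z|\le\sum_{K\in\cK}\sum_{D\in\mathcal D_K}|V_D|\psi_K(D).
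\]
There are only finitely many possibilities for $\cK$ and the $\mathcal D_K$. Hence, for large $k$,
\begin{equation}\label{eq:cover}
1\le\sum_{K\in\cK}\sum_{D\in\mathcal D_K}w_D\psi_K(D)\le\sum_{K\in\cK}\tau(K).
\end{equation}

\paragraph{Case 1:} $\sum_{K\in\cK}\tau(K)>1$.

Designate the two ends of each segment as a gap of its component. If that component is bipartite, the ends are on opposite sides, by (T2) and because the segment has odd length. So \eqref{eq:lift} follows from Lemma~\ref{lem:slack}.

\paragraph{Case 2:} $\sum_{K\in\cK}\tau(K)=1$.

Equality holds throughout \eqref{eq:cover}. By (T3), all members of $\cK$ are solid members of $\cC$, so $\cK$ is tight. Moreover, $\mathcal D_K$ contains every class on which $\phi_K>0$. Each piece contains such a class, because $e(A_\beta,B_\beta)>0$. So every piece of every member of $\cK$ is met by a segment.

We now replace the segments by walks of total length $o(k)$, leaving room for one long path in each piece. Let $\Gamma$ be the graph, with loops allowed, whose vertices are the parts met by the segments and in which $PP'$ is an edge if $e(P,P')>0$. By (T2), each segment gives a walk in $\Gamma$. Let $b$ be the total number of parts of solid members of $\cC$.

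A walk of length greater than $b^2$ has a stretch of length greater than $b$ whose interior contains no first visit to a part. From such a stretch we can remove a closed walk of length at most $b$, without changing the ends of the walk or the set of parts it visits. Do this until all the walks have length at most $b^2$. Let $z^0_\omega$ be the number of times the closed walk $\omega$ was removed.

Let $m=o(k)$ be $|T|$ plus the number of internal positions in the shortened walks. For a core $P$, let $m_P$ be the number of terms of $T$ in $\wh P\setminus Z$ plus the number of these internal positions at $P$. Write $|\omega|$ for the length of $\omega$ and $|\omega|_P$ for its number of visits to $P$.

Take a variable $z_\omega\ge0$ for each closed walk $\omega$ in $\Gamma$ of length between $1$ and $b$, and a variable $t_\beta$ for each piece of a member of $\cK$. Consider the system
\begin{align}
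m_P+\sum_\omega z_\omega|\omega|_P+t_\beta&\le|\wh P\setminus Z|\qquad\text{for each $\beta$ and }P\in\{A_\beta,B_\beta\},\label{eq:ip1}\\
m+\sum_\omega z_\omega|\omega|+2\sum_\beta t_\beta&=k.\label{eq:ip2}
\end{align}
It has the integer solution $z=z^0$, $t_\beta=s(A_\beta)$. Indeed, \eqref{eq:ip1} follows from \eqref{eq:s2} and \eqref{eq:sizes}, and \eqref{eq:ip2} follows from \eqref{eq:s3}, since $F$ has $k'$ vertices. The real vector $z=0$, $t_\beta=|A_\beta|k$ satisfies the system up to $o(k)$, since $\sum_\beta2|A_\beta|=1$. The matrix of the system comes from a fixed finite list. So Lemma~\ref{lem:ip} gives an integer solution with
\[
z_\omega=o(k),\qquad t_\beta=|A_\beta|k+o(k).
\]
Insert $z_\omega$ copies of each $\omega$ into the shortened walks. This is possible because they still visit every vertex of $\Gamma$. We turn the new walks into paths of color $i$ in $\chi$ in four steps. All new vertices are chosen outside $Z$ and distinct from those already used.

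\smallskip\noindent\emph{Step 1.}
Fill each internal position with an anchored vertex from the appropriate part. By (G1), there are at least $ck$ choices for each. The ends of the walks are terms of $T$ and are also anchored. So any two consecutive vertices are anchored and lie in halves $U,V$ with $e(U,V)>0$. Call such a pair \emph{open}. There are $o(k)$ open pairs.

\smallskip\noindent\emph{Step 2.}
For each piece $\beta$, take an open pair $uv$ with $u$ in that piece. Fix a neighbor $v_\beta$ of $u$ in the core of the opposite half, and a vertex $v'_\beta$ in the core of the half containing $u$. Replace $u,v$ by $u,v_\beta,\dots,v'_\beta,v$, where the path from $v_\beta$ to $v'_\beta$ will be chosen in Step~4. By (G2), $v'_\beta$ is anchored, so $v'_\beta v$ is an open pair.

\smallskip\noindent\emph{Step 3.}
Consider each open pair $uv$ in turn. Suppose that $u$ lies in $U$ and $v$ lies in $V$, where $(U,U')$ and $(V,V')$ are pieces. By (G3) and Lemma~\ref{lem:transfer}(b), there are at least $ck^L$ connectors in $(U,U')$ from a neighbor of $u$ in $U'$ to a vertex $u'$ in $U$ with at least $\delta k$ neighbors in $V$. There are then at least $ck^L$ connectors in $(V,V')$ from a neighbor of $u'$ in $V$ to a neighbor of $v$ in $V'$. Join $u$ to $v$ by two such connectors.

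Each connector uses equally many vertices from the two halves of its piece. Let $d_\beta=o(k)$ be the total number used by connectors in each half of the piece $\beta$.

\smallskip\noindent\emph{Step 4.}
By \eqref{eq:ip1}, each core of $\beta$ has at least $t_\beta-d_\beta$ vertices outside $Z$ which are unused or equal to $v_\beta$ or $v'_\beta$. Choose exactly this many from each core, including $v_\beta$ and $v'_\beta$. By (G2) and Lemma~\ref{lem:transfer}(c), there are at least $c^kk^{2(t_\beta-d_\beta)}$ paths from $v_\beta$ to $v'_\beta$ covering them.

\smallskip
Together with the edges of $F$ meeting $Z$, which have color $i$ in $\chi$, these paths form a path or cycle of color $i$ containing $T$ as a subsequence. By \eqref{eq:ip2}, it has exactly $k$ vertices. The positions of all the subpaths are fixed in advance, so different choices give different labeled copies. Multiplying the numbers of choices gives \eqref{eq:lift}. This proves Lemma~\ref{lem:main} and hence Theorem~\ref{thm:main}.\qed

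\end{document}
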